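\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newcommand{\oH}{\overline H}
\newcommand{\oM}{\overline M}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The tangent angle along the volume-preserving mean curvature flow of revolution hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cabezas-Rivas and Miquel on the volume-preserving mean curvature flow of a revolution hypersurface between two totally geodesic hypersurfaces of a rotationally symmetric space. The theorem says that: a) the flow continues until it reaches the axis; b) the generating curve stays a graph, and the averaged mean curvature stays between two positive constants; c) there are finitely many singular points, all on the axis; d) for small initial area, the flow converges to a hypersurface of constant mean curvature. The proof rests on two barriers for the tangent angle of the generating curve, and uses no evolution equation for the second fundamental form. In d) the whole flow is shown to converge, for a metric which is only smooth.
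\end{abstract}

\section{Introduction and description of the setting}

Consider immersions $X_t:M\to\oM$, $t\in[0,T[$, of a compact $n$-manifold into a Riemannian $(n+1)$-manifold, $n\ge2$. Write $M_t$ for the image, $N$ for its outer unit normal, $H$ for the sum of its principal curvatures and $\oH$ for the mean value of $H$ on $M_t$. The {\it volume-preserving mean curvature flow} is
\begin{equation}\label{flow}
\partial_tX=(\oH-H)\,N .
\end{equation}
Huisken \cite{Hu} studied it for convex hypersurfaces of $\mathbb R^{n+1}$, and Athanassenas \cite{At1,At2} for revolution hypersurfaces between parallel hyperplanes. Cabezas-Rivas and Miquel \cite{CM1} carried her results over to curved spaces, in the following situation.

\medskip
{\bf Setting.} {\it The space $\oM$ is the product of an interval and a ball $B^n_R$, with a smooth metric which in cylindrical coordinates reads
$$\overline g=dr^2+f(r)^2dz^2+h(r)^2g_{S^{n-1}},\qquad f(0)=h'(0)=1,\quad f'(0)=h(0)=0,$$
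and satisfies
\begin{equation}\label{hyp}
f'\ge0,\qquad h'>0 .
\end{equation}
The initial hypersurface $M$ is obtained by rotating about the axis $r=0$ the graph of a smooth positive function $r(z)$, $a\le z\le b$. Every $M_t$, $t\ge 0$, has its boundary on $\{z=a\}\cup\{z=b\}$ and is orthogonal to these hypersurfaces.}
\medskip

The assumption in \cite{CM1} is that $\oM$ is Euclidean, or else that its sectional curvatures $-h''/h$ and $-f'h'/(fh)$ are respectively non-positive and negative. Either alternative gives $h'\ge1$ and $f'\ge0$, hence \eqref{hyp}.

Let $V$ be the volume enclosed by $M$ and $\sigma$ the volume of the unit sphere $S^{n-1}$. Following \cite{CM1}, we put $\beta(r)=\int_0^rfh^{n-1}$ and $\delta(r)=\int_0^rh^{n-1}$, and define $r_1<r_2$ by
$$\beta(r_1)=\frac V{\sigma(b-a)},\qquad \delta(r_2)=\delta(r_1)+\frac{\vol(M)}\sigma .$$
As in that paper, $R$ is understood to be large enough for $r_2<R$ to exist; this is automatic if $R=\infty$. For the maximal solution of \eqref{flow} we shall prove the five statements which make up the main result of \cite{CM1}.

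\begin{itemize}
\item[\bf B1.] If $T<\infty$, then $\min_{M_t}r\to0$ as $t\to T$ (Theorem \ref{t:ext}).
\item[\bf B2.] The generating curve is a graph over the axis for all $t<T$ (Theorem \ref{t:ext}).
\item[\bf B3.] On $[0,T[$, $\oH$ lies between two positive constants (Proposition \ref{p:H}).
\item[\bf B4.] If $T<\infty$, the singular set is a finite subset of the axis (Theorem \ref{t:fin}).
\item[\bf B5.] If
\begin{equation}\label{small}
\vol(M)\le\frac V{b-a}\,\frac{\delta(r_1)}{\beta(r_1)},
\end{equation}
then $T=\infty$, and $M_t$ converges smoothly to a revolution hypersurface of constant mean curvature (Theorems \ref{t:sub} and \ref{t:conv}).
\end{itemize}
Here a point of $\oM$ is {\it singular} if the curvature of $M_t$ becomes unbounded in each of its neighbourhoods as $t\to T$.

The proof in \cite{CM1} estimates in turn the gradient, the second fundamental form and its derivatives through their geometric evolution equations. So do the related works \cite{At1,CM2,AK}. We use instead one scalar equation, that of the angle $\theta$ between the generating curve and $\partial_z$. Its lower order terms all contain the factor $\sin\theta$, and its coefficients do not grow with the slope. This has two consequences.

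First, $\pi/2-\eps r^K$ is an upper barrier for $\theta$. The resulting gradient bound is uniform in time and holds down to the axis, so that a linear interior estimate gives all the regularity we need. The closest earlier estimate we know is the Euclidean bound $r\sqrt{1+r_z^2}\le C(1+t)$ of \cite{AK}. Second, a decaying sine is a lower barrier for $\theta$. This barrier comes from \cite{AAG,At2,CM1}, where it is compared with $r_z$. In a curved space that comparison meets a term cubic in $r_z$ and requires a long case analysis, which disappears for $\theta$.

The ideas of section \ref{s:bounds} are those of \cite{At1,At2,CM1}, reordered so that $\oH$ is estimated only once. The reflection argument of section \ref{s:fin} goes back to Chen and Matano \cite{ChM} and is also used in \cite{AAG,At2}. Combined with the pigeonhole principle, it spares us from following the critical points in time.

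The last step of the proof of B5 in the arXiv version of \cite{CM1} uses that the speed tends to zero. By itself this does not exclude a slow drift along a family of equilibria, and in \cite{CM2} the result is recalled as convergence along a sequence of times. In that form the theorem is completely proved by the end of section \ref{s:long}. The only purpose of section \ref{s:conv} is to obtain convergence of the whole flow. There we follow the scheme of \L ojasiewicz and Simon \cite{Si}, with analyticity replaced by a sum of squares identity (Lemma \ref{l:flat}) which we have not found in the literature.

Section \ref{s:eq} contains the equations and the classical parabolic theory that we quote. Sections \ref{s:bounds}, \ref{s:graph} and \ref{s:fin} prove B3, B1--B2 and B4, in this order, and the last two sections deal with B5.

\section{The equations for the radius and the angle}\label{s:eq}

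Take $[a,b]=[0,\ell]$. Primes denote derivatives in $r$, and we set
$$w=h^{n-1},\qquad F=fw=\beta',\qquad \kappa=F'/F,\qquad \gamma=f\,(\kappa/f)' .$$
By \eqref{hyp}, $f\ge1$, $w$ and $F$ are increasing, and $\kappa>0$. Since $\kappa/f-(n-1)/r$ is smooth on $[0,r_2]$, there are positive constants $\kappa_0,C_0$ with
\begin{equation}\label{gamma}
\kappa\ge\kappa_0,\qquad -C_0/r^2\le\gamma\le C_0\qquad\text{on }]0,r_2].
\end{equation}

For a graph $r(z)$, define $\theta\in\,]-\pi/2,\pi/2[$ by $r_z=f\tan\theta$. The principal curvatures of the revolution hypersurface are $k_1=\cos\theta\,(f'-\theta_z)/f$ and, with multiplicity $n-1$, $k_2=\cos\theta\,h'/h$. Thus
\begin{equation}\label{ode}
r_z=f\tan\theta,\qquad \theta_z=f\Big(\kappa-\frac H{\cos\theta}\Big).
\end{equation}
After division by $\sigma$, the area element is $dA=F\,dz/\cos\theta$, and the area and the enclosed volume are
$$A=\int_0^\ell\sqrt{F^2+w^2r_z^2}\,dz,\qquad W=\int_0^\ell\beta(r)\,dz .$$
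We have $H\,dA=(F'-w\theta_z)\,dz$, and $\theta=0$ at both ends. Integrating by parts,
\begin{equation}\label{Hbar}
A\oH=\int_0^\ell\big(F'(r)+\theta\,w(r)_z\big)\,dz .
\end{equation}

By uniqueness, the flow keeps its rotational symmetry. While the generating curve is a graph, \eqref{flow} is equivalent, modulo tangential diffeomorphisms, to
\begin{equation}\label{pde}
r_t=\frac{\oH-H}{\cos\theta}=\frac{\theta_z}f-\kappa+\frac\oH{\cos\theta}.
\end{equation}
We extend $r$ to an even function on the circle $\T=\mathbb R/2\ell\mathbb Z$. This takes care of the boundary condition, and makes $\theta$ odd. Equation \eqref{pde} is quasilinear parabolic, and by \eqref{Hbar} its non-local term involves only $r$ and $r_z$. Hence, by the standard local theory (cf.\ \cite[Chapter 8]{Lu}), every positive even $C^{2,\alpha}$ datum has a unique maximal positive solution, smooth for $t>0$. {\it From now on $[0,T[$ is the interval of existence of this solution.} Theorem \ref{t:ext} will show that it is maximal for \eqref{flow} too. The first variation formulae give
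\begin{equation}\label{energy}
W\equiv V/\sigma,\qquad \frac{dA}{dt}=-\eta^2,\qquad\text{where }\ \eta=\Big(\int_0^\ell(H-\oH)^2dA\Big)^{1/2}.
\end{equation}
In particular $A\le A_0:=\vol(M)/\sigma$.

\begin{lema}
Let $B=\oH/f-2f'\cos\theta/f^2$ and $P=\partial_t-f^{-2}\cos^2\theta\,\partial_z^2-B\sin\theta\,\partial_z$. Then
\begin{align}
P\theta&=-\sin\theta\,\big(\gamma\cos\theta+\oH f'/f\big),\label{Ptheta}\\
Pr&=\oH\cos\theta-\kappa+(f'/f)\sin^2\theta\ \le\ \oH\cos\theta.\label{Pr}
\end{align}
\end{lema}
\begin{proof}
Since $(\tan\theta)_t=(r_z/f)_t=(r_t/f)_z$, equation \eqref{pde} gives
$$\frac{\theta_t}{\cos^2\theta}=\frac{\theta_{zz}}{f^2}-\frac{2f'}{f^2}\,\theta_z\tan\theta-\gamma\tan\theta+\frac{\oH\sin\theta}{f\cos^2\theta}\,(\theta_z-f'),$$
which is \eqref{Ptheta}. For \eqref{Pr}, combine \eqref{pde} with $f^{-2}\cos^2\theta\,r_{zz}=\theta_z/f+(f'/f)\sin^2\theta$, and note that $\kappa\ge f'/f\ge0$.
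\end{proof}

We shall use two classical theorems on linear equations in one space variable.

\medskip
{\bf Sturmian theorem} (\cite{Ang}). {\it Let $\psi\not\equiv0$ be a smooth solution of $\psi_t=\alpha_1\psi_{zz}+\alpha_2\psi_z+\alpha_3\psi$ on $\T\times\,]0,T[$, with smooth coefficients and $\alpha_1>0$. The number of zeros of $\psi(\cdot,t)$ is finite and non-increasing, and it drops across each time at which there is a multiple zero.}

\medskip
{\bf Interior estimate} (\cite{Kr}). {\it Let $\psi$ be a smooth solution of $\psi_t=\alpha_1\psi_{zz}+\alpha_2\psi_z+\alpha_3$ on $[z-\tau,z+\tau]\times[t-\tau,t]$. If $\Lambda^{-1}\le\alpha_1\le\Lambda$ and $|\alpha_2|,|\alpha_3|,|\psi|\le\Lambda$ there, then $|\psi_z(z,t)|\le C(\Lambda,\tau)$.}
\medskip

If $M$ is a cylinder $r=\text{const}$, it does not move and B1--B5 are clear, so we leave this case aside. Writing $\sin\theta=(\sin\theta/\theta)\,\theta$ in \eqref{Ptheta}, we see that the Sturmian theorem applies to $\theta$. We fix $t_0\in\,]0,T[$ and call $\mathcal N$ the number of zeros of $\theta(\cdot,t_0)$ in $\T$. The letters $c,C$ will denote positive constants independent of $t$.

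\section{Bounds for $r$ and $\oH$}\label{s:bounds}

The estimates of this section need no control of the slope, so they can come first.

\begin{prop}\label{p:r}
On $[0,T[$ we have $r<r_2$ and $A\ge\int_0^\ell F\,dz\ge W/r_2$. If \eqref{small} holds, then also $r\ge c>0$.
\end{prop}
\begin{proof}
Conservation of $W$ gives $\min r\le r_1\le\max r$ at each time. The triangle inequality for the integral of the vector $(F,w|r_z|)$ gives
\begin{equation}\label{mink}
A_0^2\ge A^2\ge\Big(\int_0^\ell F\,dz\Big)^2+\big(\delta(\max r)-\delta(\min r)\big)^2 .
\end{equation}
So $\delta(\max r)<\delta(r_1)+A_0=\delta(r_2)$. As $F$ is increasing, $\beta(r)\le r_2F(r)$, whence $\int_0^\ell F\,dz\ge W/r_2$. Finally, \eqref{small} says that $A_0\le\delta(r_1)$, and then \eqref{mink} yields
$\delta(\min r)\ge A_0-(A_0^2-W^2/r_2^2)^{1/2}>0$.
\end{proof}

\begin{prop}\label{p:H}
There are constants $H_\pm$ such that $0<H_-\le\oH\le H_+$ on $[0,T[$.
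\end{prop}
\begin{proof}
In \eqref{Hbar} we have $F'\ge\kappa_0F$ and $0\le\theta\,w(r)_z\le\frac\pi2|w(r)_z|$. By Proposition \ref{p:r} we may take $H_-=\kappa_0W/(r_2A_0)$. For $t\ge t_0$, the interval $[0,\ell]$ splits into at most $\mathcal N$ pieces on which $r$ is monotone. Hence
\begin{equation}\label{H+}
\oH\le\frac{r_2}W\Big(\ell\max_{[0,r_2]}F'+\frac\pi2\,\mathcal N\,w(r_2)\Big).
\end{equation}
On $[0,t_0]$, $\oH$ is bounded by continuity.
\end{proof}

\begin{nota}
If the initial curve has finitely many critical points, \eqref{H+} holds from $t=0$ with their number in place of $\mathcal N$, because the number of monotone pieces cannot increase \cite{Ma}. That number also enters the upper bound proved in \cite{CM1}, though it is not listed in the statement there. Some dependence of this kind is necessary. In $\mathbb R^3$, corrugations of total variation $\eps^{-1/2}$ on a neck of radius about $\eps$ cost area $O(\eps^{1/2})$, but add at least $c\,\eps^{-1/2}$ to \eqref{Hbar}.
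\end{nota}

\section{The curve stays a smooth graph until it reaches the axis}\label{s:graph}

Here we apply the upper barrier and deduce B1 and B2.

\begin{prop}\label{p:grad}
There are $K\ge2$ and $\eps>0$ such that $|\theta|<\pi/2-\eps r^K$ on $\T\times[0,T[$.
\end{prop}
\begin{proof}
Choose $K$ with $K(K-1)/2>C_0+KH_+r_2$, and put $\omega=\eps r^K$. Take $\eps$ so small that $\eps r_2^K\le\pi/4$ and that $\theta+\omega<\pi/2$ at $t=0$. Suppose that $\theta+\omega$ reaches $\pi/2$, and look at a point where this first happens. There $P(\theta+\omega)\ge0$, $\cos\theta\le\omega$ and $\sin\theta\ge1/\sqrt2$. From \eqref{gamma}, \eqref{Ptheta}, \eqref{Pr} and $\oH f'\ge0$ we get
$$P\theta\le C_0\frac\omega{r^2},\qquad P\omega=\frac{K\omega}rPr-K(K-1)\frac\omega{r^2}\sin^2\theta\le\Big(KH_+r_2-\frac{K(K-1)}2\Big)\frac\omega{r^2}.$$
The sum is negative, a contradiction. The bound for $-\theta$ follows because $\theta$ is odd and $r$ is even.
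\end{proof}

\begin{prop}\label{p:reg}
The function $r$ is uniformly continuous on $\T\times[0,T[$. For every $\rho>0$, each of its $z$-derivatives is bounded on $D_\rho=\{(z,t): t\ge\rho,\ r(z,t)\ge\rho\}$.
\end{prop}
\begin{proof}
Proposition \ref{p:grad} gives $|r_z|\le f/(\eps r^K)$, so $r^{K+1}$ is uniformly Lipschitz in $z$. Therefore the functions $\beta(r(\cdot,t))$ lie in a compact subset of $C^0[0,\ell]$, and on such a set the $L^1$ and $C^0$ distances are uniformly equivalent. For $s<t$, \eqref{pde}, \eqref{energy} and the Cauchy--Schwarz inequality give
$$\int_0^\ell\big|\beta(r(z,t))-\beta(r(z,s))\big|\,dz\le\int_s^t\!\!\int_0^\ell|\oH-H|\,dA\,dt'\le A_0\sqrt{t-s}.$$
This proves uniform continuity.

Consequently there is $\tau=\tau(\rho)>0$ such that $[z-\tau,z+\tau]\times[t-\tau,t]\subset D_{\rho/2}$ whenever $(z,t)\in D_\rho$. On each $D_\rho$, $\cos\theta$ is bounded away from zero. Assume that $\theta,\dots,\partial_z^j\theta$ are bounded on every $D_\rho$, as is the case for $j=0$. By \eqref{ode}, so are $r,\dots,\partial_z^{j+1}r$. Differentiate \eqref{Ptheta} $j$ times in $z$, which leaves $\oH$ untouched. We obtain for $\psi=\partial_z^j\theta$ an equation $\psi_t=f^{-2}\cos^2\theta\,\psi_{zz}+\alpha_2\psi_z+\alpha_3$, with $\alpha_2,\alpha_3$ bounded on $D_{\rho/2}$. The interior estimate now bounds $\partial_z^{j+1}\theta$ on $D_\rho$, and we conclude by induction.
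\end{proof}

\begin{teor}\label{t:ext}
If $T<\infty$, then $r(\cdot,t)$ converges uniformly to a continuous function $r(\cdot,T)$ with minimum $0$, and every singular point lies on the axis, at a zero of $r(\cdot,T)$. In all cases $[0,T[$ is the maximal interval of \eqref{flow}. Thus B1 and B2 hold.
\end{teor}
\begin{proof}
Let $T<\infty$. The existence of the limit and the location of the singular points follow from Proposition \ref{p:reg}. If $r(\cdot,T)$ were positive, the convergence would be smooth by the same proposition, and local existence would continue the solution of \eqref{pde} past $T$. So $\min r(\cdot,t)\to0$. At a minimum of $r(\cdot,t)$ we have $k_2=h'/h$, which tends to infinity. Hence \eqref{flow} has no smooth continuation to time $T$, whether by graphs or not.
\end{proof}

\section{Finiteness of the singular set}\label{s:fin}

Let $T<\infty$. The lower barrier shows that a monotone piece of the curve cannot reach the axis at an interior point. A count of zeros then finishes the proof of B4.

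\begin{lema}\label{l:sine}
Let $t_1\in\,]0,T[$. If $\theta$ has no zero on $[z_1,z_2]\times\{t_1\}$ nor on $\{z_1,z_2\}\times[t_1,T[$, then $r(\cdot,T)>0$ on $]z_1,z_2[$.
\end{lema}
\begin{proof}
After a reflection, we may suppose that $\theta>0$ on these sets. Let $\mu=\pi/(z_2-z_1)$ and $\varphi=\eps e^{-\Lambda t}\sin\big(\mu(z-z_1)\big)$, where $\Lambda>0$, and $\eps\in\,]0,1[$ is less than the minimum of $\theta(\cdot,t_1)$ on $[z_1,z_2]$. Suppose that $\theta-\varphi$ vanishes somewhere in $[z_1,z_2]\times[t_1,T[$. A first zero has $z_1<z<z_2$ and $t>t_1$, so $P\theta\le P\varphi$ there. At that point $0<\sin\theta\le\varphi$ and $|\varphi_z|\le\mu$. Since $B$ and $\oH f'/f$ are bounded and $\gamma\le C_0$, we have
$$P\theta\ge-C\varphi,\qquad P\varphi\le(-\Lambda+\mu^2+C\mu)\,\varphi ,$$
with $C$ independent of $\Lambda$. For large $\Lambda$ this is a contradiction. Hence $r_z=f\tan\theta\ge\varphi$, and $r(z,T)\ge\int_{z_1}^z\varphi(\zeta,T)\,d\zeta>0$ for $z_1<z<z_2$.
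\end{proof}

\begin{teor}\label{t:fin}
The function $r(\cdot,T)$ has at most $\mathcal N$ zeros in $\T$. In particular, the singular set is a finite subset of the axis.
\end{teor}
\begin{proof}
Let $z_0$ be any point with $\theta(z_0,t_0)\ne0$. The functions $r(z,t)$ and $r(2z_0-z,t)$ solve \eqref{pde} with the same $\oH(t)$, so their difference $\psi$ solves a linear equation as in the Sturmian theorem. We have $\psi(z_0,t)=0$ and $\psi_z(z_0,t)=2r_z(z_0,t)$. Thus $\psi\not\equiv0$, and $\psi$ has a multiple zero whenever $\theta(z_0,t)=0$. This can happen only finitely many times after $t_0$. So $\theta(z_0,t)\neq0$ for all $t$ near $T$.

Now suppose that $r(\cdot,T)$ has $\mathcal N+1$ zeros. Place them in the interiors of $\mathcal N+1$ disjoint closed arcs whose endpoints are not zeros of $\theta(\cdot,t_0)$. By the above, there is $t_1\in[t_0,T[$ such that $\theta$ does not vanish at these endpoints for $t\ge t_1$. As $\theta(\cdot,t_1)$ has at most $\mathcal N$ zeros, one of the arcs contains none of them. This contradicts Lemma \ref{l:sine}.
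\end{proof}

By uniform convergence, each zero of $r(\cdot,T)$, being isolated, is a limit of local minima of $r(\cdot,t)$. Moreover $r$ is bounded away from $0$ over any closed interval free of these zeros. This is the form in which B4 is proved in \cite{CM1}.

\section{Long time existence for small $n$-volume}\label{s:long}

We assume \eqref{small} for the rest of the paper. The estimates already obtained then hold globally.

\begin{teor}\label{t:sub}
We have $T=\infty$, and the closure $\mathcal O$ of $\{r(\cdot,t):t\ge1\}$ in $C^\infty[0,\ell]$ is compact. Every limit point of $r(\cdot,t)$ as $t\to\infty$ generates a hypersurface of constant mean curvature.
\end{teor}
\begin{proof}
By Proposition \ref{p:r}, $r\ge c>0$. So $T=\infty$ by Theorem \ref{t:ext}, and $\mathcal O$ is compact by Proposition \ref{p:reg}. By \eqref{pde}, $r_t$ and its $z$-derivatives are bounded for $t\ge1$, so $\eta^2$ is Lipschitz in $t$. It is integrable by \eqref{energy}, and therefore tends to $0$.
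\end{proof}

\section{Uniqueness of the limit}\label{s:conv}

Let $\Omega\subset\mathcal O$ be the set of limit points. It is a decreasing intersection of compact connected sets, hence compact and connected. On $\Omega$ we have $\eta=0$ and $A=A_\infty:=\lim_{t\to\infty}A$. Only one cylinder encloses the volume $V$. So if $\Omega$ is not a point, it contains a non-constant function $v$, which we now fix. We shall compare $A$ near $v$ with a function of two variables, and show that this function cannot be very degenerate.

By \eqref{ode}, $(F\cos\theta)_z=H\,\beta(r)_z$. Thus a solution of \eqref{ode} with constant $H=\lambda$ has the classical first integral $F\cos\theta-\lambda\beta=E$. For $\xi=(E,\lambda)$ we introduce the functions of $r$
$$p=E+\lambda\beta,\qquad Z=F^2-p^2,$$
which along such a solution equal $F\cos\theta$ and $F^2\sin^2\theta$.

Let $\xi_0$ be the parameters of $v$. By uniqueness for \eqref{ode}, $v$ is symmetric about each of its critical points, and $\kappa\ne\lambda$, that is $v_{zz}\ne0$, at each of them. So $v$ consists of $k\ge1$ monotone laps between its extreme values $r_-<r_+$. These are simple zeros of $Z$, because $Z'=2F^2(\kappa-\lambda)$ there. Fix an open interval $I$ slightly larger than $[r_-,r_+]$, and let $\xi$ range over a small disc about $\xi_0$. Then $p>0$ on $I$, and $Z$ has exactly two zeros $r_\pm(\xi)$ in $I$; they are simple, and $Z>0$ between them.

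Let $v_\xi$ be the solution of \eqref{ode} with $H=\lambda$ which starts at $z=0$, with $\theta=0$, from the zero of $Z$ close to $v(0)$. It oscillates between $r_-(\xi)$ and $r_+(\xi)$, with $dz=pZ^{-1/2}|dr|/f$. Call $\ell_\xi$ the point where its $k$-th lap ends, and define
$$S(\xi)=k\int_IZ_+^{1/2}\,\frac{dr}f,\qquad \Phi(\xi)=S(\xi)+E\ell+\lambda W .$$

To differentiate the action integral $S$ we use the distributions $x_+^s$, $s\in\frac12+\mathbb Z$, which satisfy $\frac d{dx}x_+^s=s\,x_+^{s-1}$ and $x\cdot x_+^{s-1}=x_+^s$ \cite[\S3.2]{Ho}. Near each of its zeros, $Z$ can be taken as the variable of integration. Hence, for smooth $\psi(r,\xi)$, the pairing $\int_I\psi Z_+^s\,dr$ is well defined and smooth in $\xi$, and can be differentiated under the integral sign. For $s>-1$ it is an ordinary integral over $]r_-,r_+[$. In particular $\Phi$ is smooth, and
\begin{equation}\label{gradPhi}
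\nabla\Phi(\xi)=\Big(\ell-\ell_\xi,\ W-\int_0^{\ell_\xi}\beta(v_\xi)\,dz\Big).
\end{equation}

\begin{lema}\label{l:flat}
There is no $\xi$ at which all the derivatives of $\Phi$ of orders $2$, $3$ and $4$ vanish.
\end{lema}
\begin{proof}
The second, third and fourth derivatives of $Z_+^{1/2}$ with respect to $p$ are
$$-F^2Z_+^{-3/2},\qquad-3F^2p\,Z_+^{-5/2},\qquad-3F^2(Z+5p^2)\,Z_+^{-7/2}.$$
Also $\partial_E=\partial_p$ and $\partial_\lambda=\beta\,\partial_p$. So at such a $\xi$ we would have
\begin{equation}\label{mom}
\int_I\big[Q_2Z^2+Q_3\,pZ+Q_4(Z+5p^2)\big]\,Z_+^{-7/2}\,\frac{F^2}f\,dr=0
\end{equation}
for all polynomials $Q_j$ in $\beta$ of degree at most $j$. Let $q=(\beta-\beta(r_-))(\beta(r_+)-\beta)$, with $r_\pm=r_\pm(\xi)$. The quotient $q/Z$ is smooth on $I$. Let $\chi$ be the affine function of $\beta$ which agrees with $pq/Z$ at $r_-$ and $r_+$. Then $(pq-\chi Z)/Z^2$ is smooth too. For $Q_2=5\chi^2$, $Q_3=-10\chi q$ and $Q_4=q^2$, the bracket in \eqref{mom} equals
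$$5(pq-\chi Z)^2+q^2Z=Z^3\psi,$$
with $\psi$ smooth on $I$ and positive on $]r_-,r_+[$. So the left side of \eqref{mom} is the ordinary integral $\int_{r_-}^{r_+}\psi Z^{-1/2}F^2f^{-1}dr>0$, a contradiction.
\end{proof}

For $u\in\mathcal O$, let $\xi(u)=(E,\lambda)$, where $\lambda$ is the averaged mean curvature of $u$ and $E=F(u(0))-\lambda\beta(u(0))$. This map is continuous, and $\xi(v)=\xi_0$.

\begin{lema}\label{l:red}
There is an open neighbourhood $\mathcal U$ of $v$ in $\mathcal O$ such that, for $u\in\mathcal U$, $\xi=\xi(u)$ and $\eta=\eta(u)$,
$$\|u-v_\xi\|_{C^1[0,\ell]}\le C\eta,\qquad|\nabla\Phi(\xi)|\le C\eta,\qquad|A(u)-\Phi(\xi)|\le C\eta^2 .$$
\end{lema}
\begin{proof}
For small $\mathcal U$, both $u$ and $v_\xi$ are $C^2$-close to $v$. By the choice of $E$, $u(0)$ is a zero of $Z$, so $u$ and $v_\xi$ have the same Cauchy data at $z=0$. They solve \eqref{ode} with $H(z)$ and with $\lambda$, respectively. As $\int_0^\ell|H-\lambda|\,dz\le C\eta$, Gronwall's inequality gives the first estimate.

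In particular, the slope of $v_\xi$ is $O(\eta)$ at $\ell$. It vanishes at the nearby point $\ell_\xi$, and $v_{zz}(\ell)\ne0$. Therefore $\ell_\xi-\ell=O(\eta)$. The second estimate now follows from \eqref{gradPhi} and $W=\int_0^\ell\beta(u)\,dz$.

For the third, expand the functional $\mathcal E(u)=\int_0^\ell(F/\cos\theta-\lambda\beta)\,dz$ about $v_\xi$, with $\lambda$ fixed. Its Euler--Lagrange equation is $H=\lambda$. So the linear term reduces to the boundary value $w\sin\theta\,(u-v_\xi)$ at $z=\ell$, with $w\sin\theta$ computed on $v_\xi$. This term and the remainder are $O(\eta^2)$. Along $v_\xi$ the integrand equals $E+F\sin\theta\tan\theta$, and thus
$$A(u)-\lambda W=\mathcal E(v_\xi)+O(\eta^2)=E\ell+\int_0^\ell F\sin\theta\tan\theta\,dz+O(\eta^2).$$
Taken over $[0,\ell_\xi]$, the last integral would be exactly $S(\xi)$. The difference is $O(\eta^3)$, since $\theta=O(\eta)$ between $\ell$ and $\ell_\xi$.
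\end{proof}

It is enough to have a \L ojasiewicz inequality at one point of $\Omega$, and we are free to choose that point. The use of an arc of equilibria inside the limit set is in the spirit of Hale and Raugel \cite{HR}. For the elementary inequality satisfied by functions which vanish to constant order along a submanifold, compare \cite{Fe}.

\begin{teor}\label{t:conv}
As $t\to\infty$, $r(\cdot,t)$ converges in $C^\infty[0,\ell]$. Thus B5 holds.
\end{teor}
\begin{proof}
Suppose that $\Omega$ is not a point, and take $v$ and $\mathcal U$ as above. By Lemma \ref{l:red}, $u\mapsto\xi(u)$ is injective on $\Omega\cap\mathcal U$, and on its image $\Gamma$ we have $\Phi=A_\infty$ and $\nabla\Phi=0$. Let $m$ be the least order of vanishing of $\Phi-A_\infty$ at a point of $\Gamma$, attained at $\xi(v_1)$, say. By Lemma \ref{l:flat}, $2\le m\le4$.

Some partial derivative $y$ of $\Phi$ of order $m-1$ has non-zero gradient at $\xi(v_1)$, and $y=0$ on $\Gamma$ by minimality of $m$. Complete $y$ to local coordinates $(x,y)$. In a compact connected metric space with more than one point, every non-empty open set contains a connected set with more than one point \cite[Chapter V]{Na}. Applying this to $\Omega$ near $v_1$, we find that $\Gamma$ contains a segment of $\{y=0\}$. Choose $v_2\in\Omega\cap\mathcal U$ with $\xi(v_2)$ interior to this segment.

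Along the segment, $\Phi-A_\infty$ vanishes to order exactly $m$, because $\nabla y\ne0$. By Taylor's formula, $\Phi-A_\infty=y^m\psi$ near $\xi(v_2)$, with $\psi$ smooth and non-zero. So $|\nabla\Phi|\ge c|y|^{m-1}$, and $|\Phi-A_\infty|\le C|\nabla\Phi|^{4/3}$, near $\xi(v_2)$. With Lemma \ref{l:red}, this gives
\begin{equation}\label{loj}
|A(u)-A_\infty|\le C\,\eta(u)^{4/3}
\end{equation}
for $u\in\mathcal O$ near $v_2$. The $L^2$ and $C^\infty$ topologies agree on the compact set $\mathcal O$. Hence there is $\rho>0$ such that \eqref{loj} holds for all $u\in\mathcal O$ with $\|u-v_2\|_{L^2}<\rho$.

The function $e(t)=A(r(\cdot,t))-A_\infty$ is positive, since otherwise the flow would become stationary and $\Omega$ would be a point. While $\|r(\cdot,t)-v_2\|_{L^2}<\rho$, \eqref{energy} and \eqref{loj} give
$$-\frac d{dt}\,e^{1/4}=\frac14\,e^{-3/4}\eta^2\ge c\,\eta\ge c'\|r_t\|_{L^2}.$$
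So, if this condition holds between the times $s\ge1$ and $t>s$,
$$\|r(\cdot,t)-v_2\|_{L^2}\le\|r(\cdot,s)-v_2\|_{L^2}+C\,e(s)^{1/4}.$$
Since $v_2\in\Omega$, a suitable choice of $s$ makes the right side as small as we like. Once it is less than $\rho$, the solution cannot leave the ball, and the inequality holds for all $t\ge s$. Therefore $\Omega=\{v_2\}$, contrary to our assumption. So $\Omega$ is a point, and the result follows from Theorem \ref{t:sub}.
\end{proof}

\end{document}
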